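\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial_t}\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal{M}}
\def\<{\langle}\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Glassey system]{The critical curve of the Glassey system with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\Box u=|\pt v|^p$, $\Box v=|\pt u|^q$, $1<p\le q$, with small, smooth, compactly supported radial data. In every dimension $n\ge2$, we prove that the whole curve $(q+1)/(pq-1)=(n-1)/2$ is critical, and we obtain the sharp lifespan in the whole blow-up region. For $n\ge4$, this was known only when $q<n/(n-2)$. Above the curve, we construct global solutions as long as $p+(p+1)/(pq-1)>(n-1)/2$. When this inequality is reversed and $p$ is not an even integer, we show that the natural small data bounds are false. The main tool is a weighted H\"older estimate along outgoing light rays.
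\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge2$, $1<p\le q$ and $\Box=\pt^2-\Delta$. We are concerned with the weakly coupled system
\begin{equation}\label{eq-sys}
\left\{\begin{array}{l}
\Box u=|\pt v|^p,\quad \Box v=|\pt u|^q,\quad (t,x)\in(0,\infty)\times\R^n,\\
(u,\pt u,v,\pt v)|_{t=0}=\ep(u_0,u_1,v_0,v_1).
\end{array}\right.
\end{equation}
Throughout, $u_0,u_1,v_0,v_1$ are smooth radial functions supported in $\{|x|\le R\}$, and $\ep>0$ is small. We set
$$k=\frac{n-1}2,\qquad \al=\frac{p+1}{pq-1},\qquad \be=\frac{q+1}{pq-1},\qquad \Ga=\be-k .$$

The curve $\Ga=0$, which goes back to Deng \cite{De}, is expected to separate blow-up from global existence. This is the analogue for \eqref{eq-sys} of the Glassey conjecture, according to which the critical power for $\Box u=|\pt u|^p$ is $1+2/(n-1)$. Our aim is to confirm this expectation for radial data, in all dimensions and along the whole curve.

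We first recall what is known. For the single equation, global existence above the critical power is due to Sideris \cite{Si} for $n=3$ and radial data, and to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for $n=2,3$. Zhou \cite{Zh} proved blow-up in all dimensions. Hidano, Wang and Yokoyama \cite{HWY} obtained global existence and the sharp lifespan for radial data in all dimensions, when $p<n/(n-2)$.

For the system, Deng \cite{De} proved blow-up for $n=3$ and $\Ga\ge0$. Ikeda, Sobajima and Wakasa \cite{ISW} treated all dimensions and gave upper bounds for the lifespan. To state them, we say that $(u,v)$ is a \emph{solution} on $[0,T)$ if $u,v\in C([0,T);H^1)\cap C^1([0,T);L^2)$ are supported in $\{|x|\le t+R\}$, $\pt u\in L^q_{\rm loc}$, $\pt v\in L^p_{\rm loc}$, and \eqref{eq-sys} holds in the sense of distributions. The lifespan $T_\ep$ is the supremum of the $T$ for which a solution exists. If the data are nonnegative and $u_1,v_1\not\equiv0$, then for small $\ep$,
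\begin{equation}\label{eq-upper}
T_\ep\le\left\{\begin{array}{ll}
\exp(C\ep^{-(pq-1)}),&\Ga=0,\ p<q,\\
\exp(C\ep^{-(p-1)}),&\Ga=0,\ p=q,\\
C\ep^{-1/\Ga},&\Ga>0.
\end{array}\right.
\end{equation}
See \cite[Section 8]{ISW}, and Palmieri and Takamura \cite[Theorem 1.2]{PT} for this formulation.

On the side of existence, Kubo, Kubota and Sunagawa \cite{KKS} constructed global radial solutions for $n=3$ and $\Ga<0$. The work closest to ours is that of Dai, Liu and Wang \cite{DLW}. For radial data and $n\ge3$, they proved global existence when $\Ga<0$, and lower bounds matching \eqref{eq-upper} when $\Ga\ge0$, under the assumption
$$q<\frac n{n-2}.$$
This assumption leaves out much of the critical curve. Indeed, for $n\ge4$, the power $q$ runs through $[\frac{n+1}{n-1},\frac{n+1}{n-3})$ on the curve. When $n=4$, for example, the curve corresponds to $5/3\le q<5$, and \cite{DLW} covers $q<2$.

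Our results are stated under the condition
\begin{equation}\label{eq-cond}
p+\frac{p+1}{pq-1}>\frac{n-1}2 .
\end{equation}
It holds for all $p,q$ if $n\le3$. In every dimension, it defines an open set of exponents which contains the whole region $\Ga\ge0$ (Lemma \ref{lem-adm}).

The derivatives of our solutions may be unbounded near $r=|x|=0$. We call $(\ga_1,\ga_2)$ \emph{admissible} if
\begin{equation}\label{eq-adm}
\max(0,k-p)<\ga_1,\ga_2<k,\qquad p\ga_2<\ga_1+1,\qquad q\ga_1<\ga_2+1 .
\end{equation}
Such pairs exist exactly when \eqref{eq-cond} holds. With $\pa=(\pt,\pa_r)$, $\<t\>=\sqrt{1+t^2}$ and $\Theta(t)=\int_1^{t+2}s^{-k(p-1)}\,ds$, the bounds that we prove are
\begin{equation}\label{eq-bound}
|\pa u|\le C\big(\ep+\ep^p\Theta(t)\big)r^{-\ga_1}\<t\>^{\ga_1-k},\qquad
|\pa v|\le C\ep\, r^{-\ga_2}\<t\>^{\ga_2-k}.
\end{equation}
If $u_0=u_1=0$, the factor $\ep+\ep^p\Theta(t)$ can be replaced by $\ep^p\Theta(t)$. We begin with global existence above the curve.

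\begin{thm}\label{thm-global}
Let $n\ge2$ and $\Ga<0$, and assume \eqref{eq-cond}. For any admissible pair, there are $C,\ep_0>0$ such that \eqref{eq-sys} has a global radial solution satisfying \eqref{eq-bound} whenever $\ep\le\ep_0$.
\end{thm}

On the curve and below it, no further condition on $p$ and $q$ is needed.

\begin{thm}\label{thm-crit}
Let $n\ge2$ and $\Ga=0$. For any admissible pair, there are $C,c,\ep_0>0$ such that, for $\ep\le\ep_0$, \eqref{eq-sys} has a radial solution on $[0,T_*)$ satisfying \eqref{eq-bound}, where
$$T_*=\left\{\begin{array}{ll}\exp(c\ep^{-(pq-1)}),&p<q,\\ \exp(c\ep^{-(p-1)}),&p=q.\end{array}\right.$$
\end{thm}

\begin{thm}\label{thm-sub}
Let $n\ge2$ and $\Ga>0$. Then the conclusion of Theorem \ref{thm-crit} holds with $T_*=c\ep^{-1/\Ga}$.
\end{thm}

In view of \eqref{eq-upper}, these lifespans are sharp, and every point of the curve $\Ga=0$ lies on the boundary between blow-up and global existence.

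The solutions are obtained by compactness. We can prove their uniqueness in a smaller range, which contains that of \cite{DLW}.

\begin{thm}\label{thm-uniq}
Let $n\ge3$ and $p+1/(q-1)>k$, and let $\max(0,k-p)<\ga<\min(k,1/(q-1))$. Then $(\ga,\ga)$ is admissible. On any bounded interval $[0,T)$, there is at most one solution of \eqref{eq-sys} for which $r^\ga(|\pt u|+|\pt v|)$ is bounded.
\end{thm}

Finally, we show that \eqref{eq-cond} is the actual limit for bounds of the type \eqref{eq-bound}.

\begin{thm}\label{thm-sharp}
Let $n\ge4$, and assume that $p$ is not an even integer. Let $\ga_1,\ga_2\ge0$ satisfy
\begin{equation}\label{eq-bad}
\ga_1<k-p,\qquad q\ga_1<k+1,\qquad p\ga_2<n .
\end{equation}
Then there are radial $v_0,v_1\in C_0^\infty(\R^n)$ with the following property. For $u_0=u_1=0$, there is no constant $C$ such that \eqref{eq-sys} has solutions on $[0,2)$ with
\begin{equation}\label{eq-false}
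|\pt u|\le C\ep^pr^{-\ga_1},\qquad |\pt v|\le C\ep r^{-\ga_2}
\end{equation}
for arbitrarily small $\ep$. In particular, if $p+\al<k$, this applies to the scale-invariant pair $(\ga_1,\ga_2)=(\al,\be)$.
\end{thm}

\begin{rem}
Theorem \ref{thm-sharp} does not assert blow-up. We do not know whether larger global solutions exist when $p+\al<k$. We also leave open the case $p+\al=k$, and uniqueness outside the range of Theorem \ref{thm-uniq}. Note that, for $q<n/(n-2)$, the results of \cite{DLW} allow data in a weighted $H^2\times H^1$ space, which is larger than our class.
\end{rem}

Let us explain the idea of the proof. An incoming radial wave whose gradient has H\"older regularity $\si<k$ focuses to a gradient of size $r^{\si-k}$, and the nonlinearity preserves this regularity for $\si<p$. For large $q$, however, the coefficient $|\pt u|^{q-1}$ need not be integrable in $r$ near the origin. The wave may then leave the origin less regular than it arrived, which prevents us from closing an estimate with the same regularity in all directions. But outgoing waves do not focus again. We therefore measure the regularity $\si$ only along outgoing rays, that is, across incoming fronts. In the other direction, an arbitrarily small H\"older exponent is enough. In the resulting norms, the problem reduces to a discrete version of the system $U'=t^{-k(p-1)}V^p$, $V'=t^{-k(q-1)}U^q$.

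Iteration in weighted $L^\infty$ norms goes back to John \cite{Jo}, and representation formulas for radial waves in high dimensions were applied to nonlinear problems by Rammaha \cite{Ra}, among others. For Theorem \ref{thm-sharp}, we follow the familiar strategy of testing an estimate on a Picard iterate, as in Bourgain \cite{Bo}. The loss of regularity at the zeros of a power nonlinearity was studied for heat and Schr\"odinger equations by Cazenave, Dickstein and Weissler \cite{CDW}.

Section 2 contains H\"older estimates for powers and for averages of plane waves. In Section 3, we prove the main linear estimate. Theorems \ref{thm-global} and \ref{thm-crit} are proved in Section 4, and Theorem \ref{thm-sub} in Section 5. In Section 6, we prove Theorems \ref{thm-uniq} and \ref{thm-sharp}, with the help of a space-time $L^2$ estimate from \cite{HWY}.

\medskip
{\bf Notation.} We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may depend on the exponents and on $u_0,u_1,v_0,v_1$, but not on $\ep$. Radial functions are regarded as functions of $(t,r)$, or of the null coordinates
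$$a=t-r,\qquad b=t+r .$$
We denote by $I[F]$ the convolution of $F$ with the forward fundamental solution of $\Box$, where a function defined for $t\ge0$ is extended by zero.

For non-integer $s>0$, the $C^s$ norm on a convex set includes the supremum norms of all derivatives of order less than $s$. On $\R$, we also use the Zygmund norms $\|f\|_{C^s_*}=\sup_\la\la^s\|P_\la f\|_{L^\infty}$, $s\in\R$, where $P_\la$, $\la=1,2,4,\dots$, are the Littlewood--Paley projections. Recall that $C_*^s=C^s$ for non-integer $s>0$, and that $C_*^s$ is stable under multiplication by $C_0^\infty$ functions. Let $\chi_+^\nu(x)=x_+^\nu/\nu!$, continued analytically in $\nu$. Convolution with $\chi_+^{-\nu-1}$ is differentiation of order $\nu$. It maps compactly supported elements of $C_*^s$ into $C^{s-\nu}_{*,\rm loc}$, and its inverse is convolution with $\chi_+^{\nu-1}$. For these facts, see \cite[Section 3.2]{Ho} and \cite[Chapter 13]{Ta}.

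Our norms depend on two parameters,
$$0<\si<k,\quad \si\notin\Z,\qquad 0<\ka<\min(1,\si).$$
For a point $P=(t,r)$ with $r>0$, put
\begin{align*}
A_P(w)&=\big\|\eta\mapsto w(t+r\eta/2,\ r+r\eta/2)\big\|_{C^\si([0,1])},\\
B_P(w)&=\sup_{0<h\le1}h^{-\ka}\Big|w\Big(t+\frac{hr}{1+t+r},r\Big)-w(t,r)\Big|\qquad(t\ge0).
\end{align*}
Thus $A_P$ involves only the outgoing ray through $P$. Near the initial surface, we need regularity in all directions. With $\Omega=\{0\le t\le r/2\}$, put
$$D_\ell(w)=\|w(\ell\,\cdot,\ell\,\cdot)\|_{C^\si(\Omega\cap\{1\le r\le2\})},\qquad \ell>0 .$$
For $w$ defined on $\{t\ge0,r>0\}$ and supported in $\{r\le t+1\}$, and for $T\in\{1,2,4,\dots\}$, we define
$$\|w\|_{\ga,T}=\sup_{T\le1+t<2T,\ r>0}\Big(\frac rT\Big)^\ga\big(A_P(w)+B_P(w)\big)+{\bf 1}_{T=1}\sup_{\ell>0}\ell^\ga D_\ell(w).$$
Only $r\le t+2$ and $\ell\le2$ contribute. In Sections 2--5, the letters $S$ and $T$ denote such dyadic numbers.

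\section{H\"older type estimates}

We start with the nonlinear estimate.

\begin{lem}[Powers]\label{lem-power}
If $\mu>\max(1,\si)$, then $\||w|^\mu\|_{\mu\ga,T}\lesssim\|w\|_{\ga,T}^\mu$.
\end{lem}

\begin{proof}
We claim that $\||w|^\mu\|_{C^\si}\lesssim\|w\|_{C^\si}^\mu$ on a fixed bounded convex set. By homogeneity, we may assume $\|w\|_{C^\si}=1$. If $\si<1$, the claim holds because $|y|^\mu$ is Lipschitz on $[-1,1]$. If $N=[\si]\ge1$, then $w$ is Lipschitz, and the derivatives of $|y|^\mu$ of order at most $N$ belong to $C^{\si-N}([-1,1])$. The claim then follows from the chain rule. This takes care of $A_P$ and $D_\ell$. Finally, the mean value theorem gives $B_P(|w|^\mu)\le\mu(A_P(w)+B_P(w))^{\mu-1}B_P(w)$.
\end{proof}

A smooth radial solution of $\Box u=0$ is determined by its values on the axis:
\begin{equation}\label{eq-darboux}
u(t,r)=c_n\int_{-1}^1u(t+ry,0)(1-y^2)^{k-1}\,dy .
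\end{equation}
This is the classical solution formula for the Darboux equation, with $r$ as the evolution variable (see \cite[Chapter VI]{CH}). It only requires the equation to hold in the region $\{(t',r'):|t'-t|+r'\le r\}$. By \eqref{eq-darboux}, the components of $\pa u$ are constant multiples of
$$\M f(t,r)=\int_{-1}^1f(t+ry)\,\omega(y)\,dy,\qquad \omega(y)=y^i(1-y^2)_+^{k-1},\quad i\in\{0,1\},$$
where $f=\pt u(\cdot,0)$. For fixed $r$, $\M$ is a convolution, so it acts on distributions. We estimate it first for smooth $f$ and then for rough $f$.

\begin{lem}[Smooth profiles]\label{lem-smooth}
Suppose that $|f^{(j)}(s)|\lesssim\<s\>^{-2k-1-j}$ for each $j\ge0$. Then, for $a\ge-2$ and each $j\ge0$,
$$|\pa_b^j\M f|\lesssim\<t\>^{-k-j}\<a\>^{-k-1},\qquad|\pt\M f|\lesssim\<t\>^{-k}\<a\>^{-k-1}.$$
\end{lem}

\begin{proof}
With $x=1+y$, we have $t+ry=a+rx$ and $\<a+rx\>\approx\<a\>+rx$. Hence
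$$|\pa_b^j\M f|\lesssim\int_0^2(\<a\>+rx)^{-2k-1-j}x^{k-1+j}(2-x)^{k-1}\,dx .$$
If $r\le\<a\>$, this is $O(\<a\>^{-2k-1-j})$, and $\<t\>\approx\<a\>$. If $r\ge\<a\>$, it is $O(r^{-k-j}\<a\>^{-k-1})$, and $\<t\>\approx r$. The second estimate is the case $j=0$ applied to $f'$.
\end{proof}

\begin{lem}[Rough profiles]\label{lem-rough}
Let $f$ be supported in $[0,3]$, with $\|f\|_{C_*^{\si-k}}\le1$, and let $w=\M f$.

{\rm(i)} For $0<r\le10$ and any $t$,
$$\big\|(\tau,\rho)\mapsto w(t+r\tau,r\rho)\big\|_{C^\si([0,1]\times[1,2])}\lesssim r^{\si-k}.$$

{\rm(ii)} We have $w=0$ for $a>3$. For $b\ge10$ and each $j\ge0$, the $C^\si$ norm of $\pa_b^jw$ as a function of $a\in[-1,4]$ is $O(b^{-k-j})$.
\end{lem}

\begin{proof}
(i) Let $\psi$ be a Schwartz function whose Fourier transform vanishes near $0$, and let $\psi_\mu(y)=\mu\psi(\mu y)$. Each function $y^j\omega(y)$ is smooth except at $\pm1$, where it is a smooth multiple of $(1\mp y)_+^{k-1}$. Therefore $\|\psi_\mu*(y^j\omega)\|_{L^1}\lesssim(1+\mu)^{-k}$. By scaling, for $r\le20$,
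$$|\pa^j\M P_\la f|\lesssim\la^{j+k-\si}(1+\la r)^{-k}.$$
In the variables $(\tau,\rho)$, and with $\mu=\la r$, the derivatives of order $j$ of $\M P_\la f$ are thus bounded by
$$Cr^{\si-k}\mu^{j-\si}\min(1,\mu)^k .$$
Since $\si<k$, the terms with $\mu\le1$ have a sum of size $O(r^{\si-k})$ in every $C^j$. Since $\si\notin\Z$, the terms with $\mu>1$ have a sum of size $O(r^{\si-k})$ in $C^\si$. To see the latter for two points at distance $d$, one splits the sum at $\mu=1/d$.

(ii) The integral defining $w$ only involves $f$ on $[a,b]$, which gives the first assertion. Put $s=t+ry$, so that $y=-1+(s-a)/r$. For $b\ge10$, $w$ is a linear combination of
$$r^{1-2k-i}\int(s-a)_+^{k-1+i}(b-s)^{k-1}f(s)\,ds,\qquad i=0,1 .$$
Here $r\approx b$, and $\pa_b^j(b-s)^{k-1}f(s)$ has norm $O(b^{k-1-j})$ in $C_*^{\si-k}$. The integral is a fractional integral of order at least $k$, so it maps this function into $C^\si([-1,4])$.
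\end{proof}

\section{Weighted pointwise estimates}

We now estimate $\pa I[F]$. We use two representations, one before the wave reaches the axis and one after it has left the source.

\begin{lem}[Representation formulas]\label{lem-rep}
Let $a_0<b_0$, let $H$ be bounded with compact support in $\{a\le a_0,\ b\ge b_0\}$, and let $u=I[H]$. Write $r'=(b'-a')/2$.

{\rm(i)} For $a<b_0$,
\begin{equation}\label{eq-riemann}
u=\iint_{a'\le a,\ b'\le b}G\,H(a',b')\,da'db',\qquad G=\frac14\Big(\frac{r'}r\Big)^k{}_2F_1(k,1-k;1;z),
\end{equation}
where
\begin{equation}\label{eq-z}
z=\frac{(a-a')(b-b')}{(b-a)(b'-a')}\ge0,\qquad1-z=\frac{(b-a')(b'-a)}{(b-a)(b'-a')}\ge\frac{b'-a}{b'-a'} .
\end{equation}

{\rm(ii)} For $a>a_0$, the components of $\pa u$ are of the form $\M f$, where
\begin{equation}\label{eq-axis}
\begin{gathered}
f(s)=c\,\pa_s\int\chi_+^{-k}(s-b')\Phi(s,b')\,db',\\
\Phi(s,b')=\int(s-a')^{-k}(r')^{2k}H(a',b')\,da'
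\end{gathered}
\end{equation}
for $s>a_0$, $c\ne0$ depends only on $n$, and $f=0$ for $s<b_0$.

{\rm(iii)} Suppose that $s\mapsto\Phi(s,\cdot)$ is smooth with values in $C^\si(\R)$, and put $\Phi_0(b')=\Phi(b',b')$. Then, with the corresponding bounds,
$$f\in C_{*,\rm loc}^{\si-k},\qquad f-c\,\chi_+^{-k-1}*\Phi_0\in C_{*,\rm loc}^{\si-k+1}.$$
\end{lem}

\begin{proof}
For (i) and (ii), we may assume by approximation that $H$ is smooth. By finite speed of propagation, $u=0$ for $b<b_0$. So in the region $a<b_0$, the solution vanishes near the axis, and $\psi=r^ku$ satisfies
\begin{equation}\label{eq-psi}
4\pa_a\pa_b\psi+k(k-1)r^{-2}\psi=r^kH .
\end{equation}
The Riemann function of this equation is ${}_2F_1(k,1-k;1;z)$ (see \cite[Chapter V]{CH}), which gives (i).

In the region $a>a_0$, we can apply \eqref{eq-darboux}. The forward fundamental solution is a nonzero multiple of $\chi_+^{-k}(t^2-|x|^2)$ for $t>0$ (see \cite[Section 6.2]{Ho}). Since $(s-t')^2-(r')^2=(s-a')(s-b')$ and $s-a'>0$, we obtain (ii).

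For (iii), expand $\Phi(s,b')$ in powers of $s-b'$ to a high order. The coefficients $\Phi_j(b')$ are compactly supported $C^\si$ functions, and $x^j\chi_+^{-k}(x)$ is a multiple of $\chi_+^{j-k}(x)$. Hence the $j$th term contributes to $f$ a multiple of $\chi_+^{j-k-1}*\Phi_j\in C_{*,\rm loc}^{\si-k+j}$. The remainder contributes a function with as many derivatives as we wish.
\end{proof}

Recall that ${}_2F_1(k,1-k;1;z)$ is smooth for $z<1$. Differentiating \eqref{eq-riemann}, we get
\begin{equation}\label{eq-deriv}
\begin{aligned}
\pa_au&=\int_{b'\le b}(GH)|_{a'=a}\,db'+\iint_{a'\le a,\ b'\le b}(\pa_aG)H\,da'db',\\
\pa_bu&=\int_{a'\le a}(GH)|_{b'=b}\,da'+\iint_{a'\le a,\ b'\le b}(\pa_bG)H\,da'db'.
\end{aligned}
\end{equation}

Next, we treat a source at unit distance from the axis. Let
$$Q=\{|a+1|\le1/8,\ |b-1|\le1/8\}=\{|t|+|r-1|\le1/8\},$$
$$K(t,r)={\bf 1}_{t-r\ge-2}\Big(\<t\>^{-k}\<t-r\>^{-k-1}+r^{\si-k}{\bf 1}_{t\le10}\Big).$$

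\begin{lem}[Localized sources]\label{lem-box}
Let $g$ be defined for $t\ge t_0$ and supported in $Q$, and let $H$ be its extension by zero. Suppose that $\|g\|_{C^\ka}\le M'$, $M\le M'$, and that one of the following holds:
\begin{enumerate}
\item[(1)] $t_0<-1/8$ and $\sup_a\|g(a,\cdot)\|_{C^\si}\le M$;
\item[(2)] $|t_0|\le1/8$ and $\|g\|_{C^\si(\{t\ge t_0\})}\le M$.
\end{enumerate}
Then $w=\pa I[H]$ satisfies, for $P=(t,r)$ with $t\ge t_0$ and for $h>0$,
\begin{gather}
A_P(w)\lesssim MK(t,r),\label{eq-boxA}\\
|w(t+h,r)-w(t,r)|\lesssim M'\Big(\frac h{\min(r,1)}\Big)^\ka\big(K(t,r)+K(t+h,r)\big).\label{eq-boxB}
\end{gather}
\end{lem}

\begin{proof}
For $h\ge\min(r,1)/2$, \eqref{eq-boxB} follows from \eqref{eq-boxA}. For smaller $h$, the two points lie together in one of the regions $a\le0$ and $a\ge-1/2$. So we may treat these regions separately.

{\bf Case i) $a\le0$.} Here $w$ vanishes unless $a\ge-9/8$ and $b\ge7/8$, so we may assume $-2\le a\le0$ and $b\ge3/4$. Then $r\approx b\approx\<t\>$. By \eqref{eq-z}, we have $1-z\ge7/18$ on the domain of integration. Hence $\pa_b^jG$ and all its derivatives in $a,a',b'$ are $O(r^{-k-j})$. For $b>9/8$, the integrals in \eqref{eq-deriv} depend on $b$ only through $G$, and so $|\pa_b^jw|\lesssim Mr^{-k-j}$ there.

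Under (1), each integral in \eqref{eq-deriv} has $C^\si$ norm $O(M)$ in $b\in[3/4,2]$, uniformly in $a$. It also has $C^\ka$ norm $O(M'r^{-k})$ in $(a,b)$ on squares of unit size. Under (2), the integrals are taken over the triangle $\{a'\le a,\ b'\le b,\ a'+b'\ge2t_0\}$ and two of its sides, and the vertices are affine functions of $(a,b)$. Mapping it onto a fixed triangle, we see that $w$ has $C^\si$ norm $O(M)$ in both variables on $\{t\ge t_0,\ b\le3\}$. For $b\ge2$, we may replace the condition $b'\le b$ by $b'\le2$, and the same argument gives the bound $O(Mr^{-k})$ on unit squares. This proves \eqref{eq-boxA} and \eqref{eq-boxB} in Case i).

{\bf Case ii) $a\ge-1/2$.} We use Lemma \ref{lem-rep} (ii), with $b_0=-a_0=7/8$. For $s\ge0$, the function $\Phi(s,\cdot)$ and its $s$-derivatives have $C^\si$ norm $O(M)$. This is clear under (1). Under (2), it follows from the substitution $a'=2t_0-b'+x$, $x\ge0$. For $s\ge2$, the kernel in \eqref{eq-axis} is smooth, and $|f^{(j)}(s)|\lesssim Ms^{-2k-1-j}$.

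By Lemma \ref{lem-rep} (iii), a smooth cutoff therefore gives $f=CM(f_1+f_2)$, with $f_1$ as in Lemma \ref{lem-rough} and $f_2$ as in Lemma \ref{lem-smooth}. The required bounds for $\M f_2$ follow from Lemma \ref{lem-smooth}. Those for $\M f_1$ follow from Lemma \ref{lem-rough} (i) if $b\le10$, and from Lemma \ref{lem-rough} (ii) if $b\ge10$.
\end{proof}

Summing over all positions and scales, we obtain our main linear estimate.

\begin{prop}[Inhomogeneous estimates]\label{prop-lin}
Let $k-\si\le\ga<k-\ka$ and $m<\ga+1$. Let $F$ be supported in $\{t\ge0,\ r\le t+1\}$, with $\|F\|_{m,S}<\infty$ for all $S$. Then
\begin{equation}\label{eq-lin}
T^k\|\pa I[F]\|_{\ga,T}\le C\sum_{S\le CT}S^{k+1}\|F\|_{m,S},
\end{equation}
where $C$ is independent of $T$ and $F$.
\end{prop}

\begin{proof}
Note that
\begin{equation}\label{eq-m}
m+\ka<k+1 .
\end{equation}

i) We first estimate $D_\ell$. For a point in $\Omega\cap\{1\le r\le2\}$, the triangle $\{a'\le a,\ b'\le b,\ t'\ge0\}$ lies in $\Omega\cap\{1/2\le r'\le3\}$, and $1-z\ge1/3$ on it. So \eqref{eq-deriv} applies with a smooth kernel. Mapping the triangle onto a fixed one and rescaling, we get
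$$D_\ell(\pa I[F])\lesssim\ell\sup_{\ell/2\le\ell'\le2\ell}D_{\ell'}(F)\lesssim\ell^{1-m}\|F\|_{m,1}\lesssim\ell^{-\ga}\|F\|_{m,1},\qquad\ell\le2 .$$

ii) Next, we decompose $F$. Let $\ell$ run through the integer powers of $1.01$, and let $t_j=j\ell/100$, $j\in\Z$. Choose $\phi\in C_0^\infty$ supported in the interior of $Q$, such that the functions $\phi_{\ell,j}(t,r)=\phi((t-t_j)/\ell,r/\ell)$ form a partition of unity on $\{r>0\}$. Consider a box $(t_j,0)+\ell Q$ which meets the support of $F$. On its part in $\{t\ge0\}$, the values of $1+t$ are comparable to each other, and $\ell\lesssim1+t$. Among the strips $\{S\le1+t<2S\}$ which meet the box, assign to it one with the largest $\|F\|_{m,S}$.

After translation and scaling, $\phi_{\ell,j}F$ satisfies the hypotheses of Lemma \ref{lem-box} with
$$M=C(S/\ell)^m\|F\|_{m,S},\qquad M'=CS^\ka M .$$
Indeed, if the box meets $\{t=0\}$, its part in $\{t\ge0\}$ lies in $\Omega$, and we have (2) from the norms $D_{\ell'}$. Otherwise, we have (1) from the norms $A_P$. In this case, the norms $B_P$ give the H\"older bound in $t$ for rescaled steps less than $c/S$, and the supremum bound gives it for larger steps.

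iii) Fix $P=(t,r)$ with $T\le1+t<2T$ and $r\le t+2$. Fix also $0<h\le1$, and put $t'=t+hr/(1+t+r)$. By Lemma \ref{lem-box}, $w_{\ell,j}=\pa I[\phi_{\ell,j}F]$ satisfies
\begin{multline}\label{eq-piece}
A_P(w_{\ell,j})+h^{-\ka}|w_{\ell,j}(t',r)-w_{\ell,j}(t,r)|\\
\lesssim\ell\Big(\frac S\ell\Big)^m\Big(1+\frac{rS}{\ell T}\Big)^\ka K_{\ell,j}\,\|F\|_{m,S},
\end{multline}
where
$$K_{\ell,j}=K\Big(\frac{t-t_j}\ell,\frac r\ell\Big)+K\Big(\frac{t'-t_j}\ell,\frac r\ell\Big).$$
Here we have used that the left side vanishes unless $S\lesssim T$. We sum \eqref{eq-piece} over the boxes assigned to a given $S$.

Suppose first that $S\le cT$, with $c$ small. Then $t-t_j\approx T$ and $t-t_j>10\ell$, so the second term of $K$ is absent. Since $\<\cdot\>^{-k-1}$ is summable, we have $\sum_jK_{\ell,j}\lesssim(\ell/T)^k$. By \eqref{eq-m} and $r\lesssim T$, the total coefficient of $\|F\|_{m,S}$ is at most
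$$C\sum_{\ell\lesssim S}\ell\Big(\frac S\ell\Big)^{m+\ka}\Big(\frac\ell T\Big)^k\lesssim S^{k+1}T^{-k}\lesssim S^{k+1}T^{-k}\Big(\frac Tr\Big)^\ga .$$

Suppose now that $S\approx T$. From the definition of $K$,
$$\sum_jK_{\ell,j}\lesssim\left\{\begin{array}{ll}(\ell/r)^k,&\ell\le r,\\ (\ell/r)^{k-\si}\le(\ell/r)^\ga,&\ell\ge r.\end{array}\right.$$
By \eqref{eq-m} and $m<\ga+1$, the total coefficient is at most
$$CT^m\Big(\sum_{\ell\le r}\ell^{1-m}\Big(\frac\ell r\Big)^{k-\ka}+\sum_{r\le\ell\lesssim T}\ell^{1-m}\Big(\frac\ell r\Big)^\ga\Big)\lesssim T\Big(\frac Tr\Big)^\ga .$$

These are the bounds required in \eqref{eq-lin}. It remains to identify the sum. Each $\phi_{\ell,j}F$ is in $L^2$, so $I[\phi_{\ell,j}F]$ has finite energy and its gradient has no singular part on the axis. The series $\sum\phi_{\ell,j}F$ and $\sum w_{\ell,j}$ are locally dominated by $Cr^{-m}$ and $Cr^{-\ga}$, and hence converge in $L^1_{\rm loc}(\R^{1+n})$. Thus $\sum w_{\ell,j}=\pa I[F]$.
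\end{proof}

\section{Glassey system when $\Ga\le0$}

We first set up an argument which applies for every value of $\Ga$. We shall use the relations
\begin{equation}\label{eq-rel}
p\be=\al+1,\qquad q\al=\be+1,\qquad\al\le\be,\qquad\frac1{q-1}\le\be\le\frac1{p-1},
\end{equation}
in which the inequalities are strict if $p<q$, and the identity
\begin{equation}\label{eq-id}
1-k(q-1)+q\big(1-k(p-1)\big)=(pq-1)\Ga .
\end{equation}

\begin{lem}\label{lem-adm}
Admissible pairs exist if and only if \eqref{eq-cond} holds. This is always the case when $\Ga\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq-adm}, an admissible pair satisfies $k-p<\ga_1<\al$, which gives \eqref{eq-cond}.

If $\be\ge k$, then $kp-1\le\min(\al,(k+1)/q)$, while $k-p<kp-1$. So \eqref{eq-cond} holds, and moreover
\begin{equation}\label{eq-room}
\max(0,k-p)<\min\big(\al,k,(k+1)/q\big).
\end{equation}
If $\be<k$, the minimum on the right equals $\al$ by \eqref{eq-rel}, so \eqref{eq-room} follows from \eqref{eq-cond}. In either case, choose $\ga_1$ strictly between the two sides of \eqref{eq-room}. Since $\ga_1<\al\le1/(p-1)$, we have
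$$\max(\ga_1,q\ga_1-1)<\min\big(k,(\ga_1+1)/p\big),$$
and any $\ga_2$ strictly between these two numbers gives an admissible pair.
\end{proof}

The system is invariant under the scaling $(u,v)\mapsto(\la^{\al-1}u,\la^{\be-1}v)(\la t,\la x)$, so we may assume $R=1$. Fix an admissible pair, and choose a non-integer $\si$ and then $\ka$ with
$$\max(k-\ga_1,k-\ga_2)<\si<\min(p,k),\qquad0<\ka<\min(1,\si,k-\ga_1,k-\ga_2).$$
Then Lemma \ref{lem-power} applies with $\mu=p,q$, and Proposition \ref{prop-lin} applies with $(\ga,m)=(\ga_1,p\ga_2)$ and $(\ga_2,q\ga_1)$.

Let $u^{(0)}$ and $v^{(0)}$ be the free waves with data $(u_0,u_1)$ and $(v_0,v_1)$. By the formula for the fundamental solution, $\pt u^{(0)}(\cdot,0)$ and $\pt v^{(0)}(\cdot,0)$ satisfy the hypothesis of Lemma \ref{lem-smooth}. Hence
\begin{equation}\label{eq-free}
T^k\|\pa u^{(0)}\|_{\ga_1,T}\le C_1,\qquad T^k\|\pa v^{(0)}\|_{\ga_2,T}\le C_2
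\end{equation}
for all $T$. We take $C_2>0$, and $C_1=0$ if $u_0=u_1=0$.

\begin{prop}\label{prop-exist}
There is $c_0>0$ with the following property. If $1\le T_*\le\infty$ and
\begin{equation}\label{eq-J}
J:=\sum_{S\le3T_*}S^{1-k(q-1)}\big(\ep^q+\ep^{pq}\Theta(S)^q\big)\le c_0\ep ,
\end{equation}
then \eqref{eq-sys} has a radial solution on $[0,T_*)$ satisfying \eqref{eq-bound}, with $C$ independent of $\ep$ and $T_*$.
\end{prop}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$, and put $\zeta_*(t)=\zeta(t/T_*)$. Multiplication by $\zeta_*$ is bounded in our norms, uniformly in $T_*$, and $\|\zeta_*F\|_{m,S}=0$ for $S>3T_*$.

Let $X$ be the set of pairs $(w_1,w_2)$ of continuous functions on $\{t\ge0,r>0\}$, supported in $\{r\le t+1\}$, such that for all $T$,
\begin{equation}\label{eq-X}
T^k\|w_1\|_{\ga_1,T}\le C_1\ep+C_3\ep^p\Theta(T),\qquad T^k\|w_2\|_{\ga_2,T}\le2C_2\ep .
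\end{equation}
The constant $C_3$ is chosen below. We give $X$ the topology of locally uniform convergence. It is nonempty and convex, and it is closed because the norms are lower semicontinuous. The quantities $A_P$ and $B_P$ give H\"older bounds in two independent directions, so $X$ is compact by the Arzel\`a--Ascoli theorem.

For $(w_1,w_2)\in X$, define
$$u=\ep u^{(0)}+I[\zeta_*|w_2|^p],\qquad v=\ep v^{(0)}+I[\zeta_*|w_1|^q],\qquad\Psi(w_1,w_2)=(\pt u,\pt v).$$
By \eqref{eq-free}, Proposition \ref{prop-lin} and Lemma \ref{lem-power},
\begin{equation}\label{eq-u}
T^k\|\pa u\|_{\ga_1,T}\le C_1\ep+C(2C_2\ep)^p\sum_{S\le CT}S^{1-k(p-1)}\le C_1\ep+C_3\ep^p\Theta(T),
\end{equation}
which fixes $C_3$. In the same way,
\begin{equation}\label{eq-v}
T^k\|\pa v\|_{\ga_2,T}\le C_2\ep+CJ\le2C_2\ep
\end{equation}
if $c_0$ is small. Thus $\Psi$ maps $X$ into itself.

Since $p\ga_2,q\ga_1<k+1<n$, dominated convergence shows that the two sources depend continuously on $(w_1,w_2)$ in $L^1_{\rm loc}(\R^{1+n})$. Hence $\Psi$ is continuous into the space of distributions. As $X$ is compact, $\Psi$ is continuous into $X$. By the Schauder--Tychonoff theorem, it has a fixed point.

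The corresponding pair $(u,v)$ satisfies the equations for $0<t<T_*$, and \eqref{eq-u} and \eqref{eq-v} give \eqref{eq-bound}. The functions $\pa u$ and $\pa v$ are continuous for $r>0$, and they take the right initial values by \eqref{eq-deriv}. Finally, $r^{-\ga_1},r^{-\ga_2}\in L^2_{\rm loc}(\R^n)$, so $u,v\in C_tH^1\cap C_t^1L^2$ by dominated convergence.
\end{proof}

It remains to verify \eqref{eq-J} in each case.

\subsection{Glassey system when $\Ga<0$}
Take $T_*=\infty$. By \eqref{eq-rel}, we have $k(q-1)>1$. If $k(p-1)\ge1$, then $\Theta(S)\lesssim\log(2+S)$, and so $J\lesssim\ep^q$. If $k(p-1)<1$, then $\Theta(S)\lesssim S^{1-k(p-1)}$, and \eqref{eq-id} gives
$$J\lesssim\ep^q+\ep^{pq}\sum_SS^{(pq-1)\Ga}\lesssim\ep^q .$$
In both cases, \eqref{eq-J} holds for small $\ep$. This proves Theorem \ref{thm-global}.

\subsection{Glassey system when $\Ga=0$}
Put $L=\log(2+3T_*)$. If $p<q$, then $k(p-1)<1<k(q-1)$ by \eqref{eq-rel}. Using \eqref{eq-id}, we find for $T_*=\exp(c\ep^{1-pq})$ that
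$$J\lesssim\ep^q+\ep^{pq}L\lesssim\ep^q+c\ep .$$
If $p=q$, then $k(p-1)=1$. For $T_*=\exp(c\ep^{1-p})$ with $c\le1$, we get
$$J\lesssim L(\ep+\ep^pL)^p\lesssim\ep^p+c\ep .$$
Choosing first $c$ and then $\ep_0$ small, we obtain \eqref{eq-J}. This proves Theorem \ref{thm-crit}.

\section{Glassey system when $\Ga>0$}

We apply Proposition \ref{prop-exist} with $T_*=c\ep^{-1/\Ga}$, where $c\le1$ and $\ep$ is so small that $T_*\ge1$. By \eqref{eq-rel}, we have $k(p-1)<1$. Hence \eqref{eq-id} gives
$$\ep^{pq}\sum_{S\le3T_*}S^{1-k(q-1)}\Theta(S)^q\lesssim\ep^{pq}T_*^{(pq-1)\Ga}=c^{(pq-1)\Ga}\ep .$$
Since $\be(q-1)\ge1$, we also have $1-k(q-1)\le(q-1)\Ga$. Therefore
$$\ep^q\sum_{S\le3T_*}S^{1-k(q-1)}\lesssim\ep^qT_*^{(q-1)\Ga}=c^{(q-1)\Ga}\ep .$$
So \eqref{eq-J} holds for small $c$, and Theorem \ref{thm-sub} is proved.

\section{Uniqueness and optimality}

Both proofs in this section use the following inhomogeneous Keel--Smith--Sogge type estimate, which is contained in \cite[Lemma 3.2]{HWY}.

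\begin{lem}\label{lem-KSS}
Let $n\ge3$ and $0<\de<1/2$. Then, with $C$ independent of $\tau>0$,
$$\|r^{-\de}\pt I[F]\|_{L^2([0,\tau]\times\R^n)}\le C\tau^{1-2\de}\|r^\de F\|_{L^2([0,\tau]\times\R^n)} .$$
\end{lem}

\subsection{Proof of Theorem \ref{thm-uniq}}
The pair $(\ga,\ga)$ is admissible, since $\ga(p-1)\le\ga(q-1)<1$. Let $2\de=\ga(q-1)$. Given two solutions $(u,v)$ and $(\tilde u,\tilde v)$, put $W=|\pt(u-\tilde u)|+|\pt(v-\tilde v)|$. The supports are bounded and $2\ga+2\de<n$, so $r^{-\de}W\in L^2$. The differences of the nonlinear terms are bounded by $Cr^{-2\de}W$. If the solutions agree up to time $t_0\ge0$, Lemma \ref{lem-KSS} gives
$$\|r^{-\de}W\|_{L^2([t_0,t_0+\tau]\times\R^n)}\le C\tau^{1-2\de}\|r^{-\de}W\|_{L^2([t_0,t_0+\tau]\times\R^n)}$$
for $t_0+\tau<T$, with $C$ independent of $t_0$. Taking $\tau$ small and iterating, we conclude that $W=0$. \qed

\subsection{Proof of Theorem \ref{thm-sharp}}
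Note that $k>p>1$. For the last assertion of the theorem, observe that $p+\al<k$ implies $\be<k$, by Lemma \ref{lem-adm}. Then $(\al,\be)$ satisfies \eqref{eq-bad}, by \eqref{eq-rel}. We prove the main assertion in four steps.

{\bf Step 1. Choice of the data.} We construct a free wave which vanishes to first order along a segment of an incoming ray. Let $\theta\ge0$ be smooth, equal to $1$ outside $(-0.85,-0.55)$, with zero set $Z=[-0.8,-0.6]$. On the rectangle $-3\le a\le-1/2$, $0\le b\le3$, which avoids the axis, solve the linear characteristic problem
$$\Box w=0,\qquad w|_{a=-1/2}=1,\qquad w|_{b=1}=\theta(a).$$
The solution is smooth, and equals $1$ for $a\ge-0.55$. Extending it by $1$, we get a smooth radial free wave on $\{t\ge0,\ b\le3\}$. Choose radial $v_0,v_1\in C_0^\infty$ with $v_1=w|_{t=0}$ and $\Delta v_0=\pt w|_{t=0}$ for $r\le2$. Then $\pt v^{(0)}=w$ on $\{t\ge0,\ b\le2\}$. From now on, we write $w=\pt v^{(0)}$ everywhere.

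Integrating \eqref{eq-psi}, with $H=0$, along $b=1$, we find for $a\in Z$ that
$$\pa_b(r^kw)(a,1)=\frac k2\Big(\frac34\Big)^{k-1}+\frac{k(k-1)}4\int_a^{-1/2}\Big(\frac{1-a'}2\Big)^{k-2}\theta(a')\,da'>0 .$$
Hence
\begin{equation}\label{eq-zero}
w(a,1)=0,\qquad\pa_bw(a,1)>0,\qquad a\in Z .
\end{equation}

{\bf Step 2. Reduction to the first iterate.} Suppose that \eqref{eq-false} holds along a sequence $\ep\to0$. We have $v=\ep v^{(0)}+I[|\pt u|^q]$ and $|\pt u|^q\lesssim\ep^{pq}r^{-q\ga_1}$. Since $q\ga_1<k+1$, the function $r^{\de-q\ga_1}$ is in $L^2_{\rm loc}(\R^n)$ for $\de$ close to $1/2$. By Lemma \ref{lem-KSS}, $\ep^{-1}\pt v\to w$ in $L^2$, and almost everywhere along a subsequence. As $p\ga_2<n$, dominated convergence gives $|\ep^{-1}\pt v|^p\to|w|^p$ in $L^1$. Therefore $\ep^{-p}\pt u$ converges in the sense of distributions to $\pt I[|w|^p]$, and
\begin{equation}\label{eq-iter}
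\big|\pt I[|w|^p]\big|\lesssim r^{-\ga}\quad\text{near }(t,r)=(1,0)
\end{equation}
for every $\ga\ge\ga_1$. Fix a non-integer $\si\in(p-1,p)$, and choose $\ga\ge\ga_1$ so that $k-\ga$ is a non-integer in $(p,\si+1)$.

{\bf Step 3. Regularity of the incoming profile.} Let $H$ be $(|w|^p-1){\bf 1}_{t\ge0}$ multiplied by a smooth function of $b$ which is $1$ for $b\le3/2$ and $0$ for $b\ge2$. Lemma \ref{lem-rep} applies with $b_0=-a_0=1/2$. The hypothesis of part (iii) holds because $|w|^p\in C^\si$, as in the proof of Lemma \ref{lem-box}. Since $I[1]=t^2/2$, \eqref{eq-iter} says that $|\M f|\lesssim r^{-\ga}$ near $(1,0)$, where $\omega=(1-y^2)_+^{k-1}$. We may cut $f$ off away from $s=1$ without affecting this bound.

We claim that $f\in C_*^{-\ga}$ near $s=1$. For fixed $r$, $\M$ is the Fourier multiplier $\hat\omega(r\xi)$, and $\hat\omega(0)\ne0$. So for a small fixed $c_1>0$ and $\la\ge2$,
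$$P_\la f=\psi_\la*\M f(\cdot,c_1/\la),\qquad\psi_\la(s)=\la\psi(\la s),$$
with a fixed Schwartz function $\psi$. The distributions $\M f(\cdot,c_1/\la)$ are $O(\la^\ga)$ near $s=1$, and are bounded in a fixed Sobolev space on $\R$. By the rapid decay of $\psi$, we get $|P_\la f|\lesssim\la^\ga$ in a smaller neighborhood of $1$. This proves the claim.

Since $\si-k+1>-\ga$, Lemma \ref{lem-rep} (iii) shows that $\chi_+^{-k-1}*\Phi_0\in C_*^{-\ga}$ near $1$. We convolve with $\chi_+^{k-1}$, which is smooth away from $0$, and conclude that $\Phi_0\in C^{k-\ga}$ near $1$. For $b$ near $1$, we have
$$\Phi_0(b)=2^{-k}\int_{-b}^{-1/2}r^k\big(|w(a,b)|^p-1\big)\,da,$$
and $w>0$ for $-b\le a\le-0.9$. Discarding smooth terms, and putting $\tilde w=r^{k/p}w$, we see that
\begin{equation}\label{eq-Y}
Y(b)=\int_{-0.9}^{-1/2}|\tilde w(a,b)|^p\,da\quad\text{belongs to }C^{k-\ga}\text{ near }b=1 .
\end{equation}

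{\bf Step 4. The contradiction.} Since $p$ is not an even integer, $|x|^p$ is not a polynomial. So there are finitely many $d_i,x_i\in\R$ such that $\sum d_i|x_i|^p=1$, while $\sum d_ix_i^j=0$ for all integers $0\le j\le p+1$. Put $\Delta_\rho g=\sum d_ig(1+\rho x_i)$. Since $p<k-\ga<p+1$, \eqref{eq-Y} and Taylor's formula give $\Delta_\rho Y=o(\rho^p)$ as $\rho\to0+$.

On the other hand, let $N$ be the largest integer less than $p$. The $N$th derivative of $|\tilde w(a,\cdot)|^p$ is H\"older continuous of order $p-N\in(0,1]$, uniformly in $a$. Hence $\rho^{-p}\Delta_\rho|\tilde w(a,\cdot)|^p$ is uniformly bounded. If $a\notin Z$, it tends to $0$, because the function is smooth near $b=1$. If $a\in Z$, it tends to $|\pa_b\tilde w(a,1)|^p$. By dominated convergence and \eqref{eq-zero},
$$\lim_{\rho\to0+}\rho^{-p}\Delta_\rho Y=\int_Z|\pa_b\tilde w(a,1)|^p\,da>0 .$$
This contradiction proves Theorem \ref{thm-sharp}. \qed

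\end{document}
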